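\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\frH{\mathfrak{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stable operators in weighted Sobolev spaces]
{A short proof of maximal regularity for general stable operators in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
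We give a short proof of the theorems of Dong and Ryu on elliptic and parabolic Dirichlet problems in weighted Sobolev spaces for symmetric stable operators with possibly singular L\'evy measures. Global barriers give the zeroth order estimate for the equation and its adjoint at once, and existence follows from the Hahn--Banach theorem. The argument needs only a $C^1$ boundary, and it does not require time-dependent L\'evy measures to have a common nondegenerate minorant.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\bR^d$ be open and let $\alpha\in(0,2)$. This paper concerns the parabolic problem
\begin{equation}\label{para}
\begin{cases}
\partial_tu=L_tu+f&\text{in }(0,T)\times D,\\
u(0,\cdot)=u_0&\text{in }D,\\
u=0&\text{in }(0,T)\times D^c,
\end{cases}
\end{equation}
and its elliptic counterpart
\begin{equation}\label{ell}
\begin{cases}
Lu=f&\text{in }D,\\
u=0&\text{in }D^c.
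\end{cases}
\end{equation}
Here
\begin{equation}\label{op}
Lu(x):=\frac12\int_{\bR^d}\big(u(x+y)+u(x-y)-2u(x)\big)\,\nu(dy),
\end{equation}
where $\nu$ is a nondegenerate symmetric $\alpha$-stable L\'evy measure. The operator $L_t$ is built in the same way from measures $\nu_t$ that depend measurably on $t$. The class contains $-(-\Delta)^{\alpha/2}$, and also $-\sum_i(-\partial_i^2)^{\alpha/2}$, whose L\'evy measure lives on the coordinate axes.

Even for smooth data, solutions typically behave like $d_x^{\alpha/2}$ near the boundary, where $d_x:=\operatorname{dist}(x,D^c)$; see \cite{RS14}. It is therefore natural to work in the weighted spaces $H^\gamma_{p,\theta}(D)$ of Krylov \cite{Kr} and Lototsky \cite{Lo}. Choi, Kim and Ryu \cite{CKR} did so for the fractional Laplacian in $C^{1,1}$ open sets. For general stable operators, Dong and Ryu \cite{DR} proved that \eqref{ell} is uniquely solvable with
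\[
\|\psi^{-\alpha/2}u\|_{H^\alpha_{p,\theta}(D)}\le N\|\psi^{\alpha/2}f\|_{L_{p,\theta}(D)},
\]
where $\psi$ is a smooth function comparable to $d_x$, and they proved the analogue for \eqref{para}. Their range is $\theta\in(d-1,d-1+p)$ in half spaces and bounded convex $C^{1,\tau}$ domains, and $\theta\in(d-\alpha/2,d-\alpha/2+\alpha p/2)$ in bounded $C^{1,\tau}$ open sets. Our aim is a simpler proof of these two theorems in the same ranges.

In \cite{DR}, Gamma function identities and quantitative $C^{1,\tau}$ estimates produce supersolutions near $\partial D$. These lead to a Hardy inequality with an extra term, which is absorbed for part of the range of $\theta$; the other part takes a separate argument. Existence comes from the method of continuity, so the fractional Laplacian has to be treated first. This is done with the killed stable process and a maximum principle in bounded sets, and with \cite{CKR}, which rests on sharp heat kernel bounds, in the half space. We make four changes.
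\begin{enumerate}
\item We use an explicit regularized distance that commutes with dilations. The supersolution property near $\partial D$ then follows by blow-up from the sign of a single one dimensional integral (Lemma \ref{lem_near}).
\item Composition with a concave function turns this into a supersolution in all of $D$ (Lemma \ref{lem_barrier}). The Hardy inequality has no extra term, and one argument covers every $D$ and $\theta$.
\item The long jumps in the localization are handled by a Schur test with the exponents already used in the Hardy inequality (Lemma \ref{lem_tail}).
\item The range of $\theta$ is self-dual, so the Hahn--Banach theorem produces a solution directly (Section \ref{sec_proof}). No model problem in $D$ has to be solved.
\end{enumerate}
Three ideas are kept from \cite{DR}, with proofs included here: the integration along rays in Lemma \ref{lem_ray}, the use of two supersolutions in Lemma \ref{lem_hardy}, and the localization that gains $\alpha/2$ derivatives at a time, which goes back to \cite{CKR}. We quote only basic facts about the function spaces and the Marcinkiewicz and Calder\'on--Zygmund theorems.

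Several other tools have a history. Hardy inequalities are derived from supersolutions in, for example, \cite{FS,BJLP}, and Seo \cite{Seo} bases a weighted theory of second order equations on superharmonic functions. Our regularized distance is a variant of the mean distance of Davies \cite{Da} and of the distances in \cite{DFM,DEM}; blow-ups of the latter are studied in \cite{DEM}. The one dimensional computation is that of \cite[Section 5]{BBC}. Solving an equation by means of an a priori estimate for its adjoint is classical. Other barriers in sets of low regularity can be found in \cite{RS17,FR,Gr}. For the whole space we refer to \cite{Zh,MP,DR2}, and for exterior data and stochastic equations in weighted spaces to \cite{KR1,KR2}.

Our notation is as follows. Functions on $D$ are extended by zero, and every real power of $0$ is $0$; in particular $d_x^0=1_D(x)$. We write $s_+:=\max\{s,0\}$, $p':=p/(p-1)$, and $\langle\cdot,\cdot\rangle$ for the pairing that extends $\int fg\,dx$. The Bessel potential and Besov spaces on $\bR^d$ are $H_p^\gamma$ and $B^\gamma_{p,p}$. The letter $N$ denotes positive constants, and $A\asymp B$ means $N^{-1}B\le A\le NB$. Constants never depend on $T$, and they depend on the operators only through $\alpha$ and the numbers $\lambda,\Lambda$ below.

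\section{Main results}

Fix $\alpha\in(0,2)$ and $\lambda,\Lambda>0$.

\begin{assumption}\label{ass_nu}
The measure $\nu$ is symmetric and has the form
\[
\nu(A)=\int_{S^{d-1}}\int_0^\infty1_A(r\omega)\frac{dr}{r^{1+\alpha}}\,\mu(d\omega),
\]
where $\mu$ is a nonnegative measure with
\[
\mu(S^{d-1})\le\Lambda,\qquad
\inf_{|e|=1}\int_{S^{d-1}}|e\cdot\omega|^\alpha\,\mu(d\omega)\ge\lambda .
\]
We then call $\nu$ and the operator \eqref{op} \emph{admissible}.
\end{assumption}

\begin{assumption}\label{ass_t}
Each $\nu_t$, $t\in(0,T)$, is admissible, and $t\mapsto\int g\,d\nu_t$ is measurable whenever $g$ is integrable with respect to every $\nu_t$.
\end{assumption}

We recall the function spaces. Take nonnegative $\zeta_n\in C^\infty(\bR^d)$, $n\in\bZ$, such that
\begin{equation}\label{zeta}
\supp\zeta_n\subset\{c_1e^n<d_x<c_2e^n\},\qquad |D^m\zeta_n|\le N_me^{-mn}\quad(m\ge0),
\end{equation}
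where $0<c_1<c_2$, and such that $\sum_n\zeta_n$ is bounded away from zero in $D$. Put $\psi:=\sum_ne^n\zeta_n\asymp d_x$ and
\[
S_nu(x):=(\zeta_nu)(e^nx).
\]
For $p\in(1,\infty)$ and $\gamma,\theta\in\bR$, the spaces $H^\gamma_{p,\theta}(D)$ and $B^\gamma_{p,p;\theta}(D)$ consist of the distributions in $D$ with finite norms
\[
\|u\|^p_{H^\gamma_{p,\theta}(D)}:=\sum_ne^{n\theta}\|S_nu\|^p_{H_p^\gamma},\qquad
\|u\|^p_{B^\gamma_{p,p;\theta}(D)}:=\sum_ne^{n\theta}\|S_nu\|^p_{B_{p,p}^\gamma}.
\]
We write $L_{p,\theta}(D):=H^0_{p,\theta}(D)$; this is $L_p(D,d_x^{\theta-d}dx)$ with an equivalent norm. The following standard facts are in \cite{Kr,Lo}; see also \cite{CKR} for the Besov spaces.

\begin{lemma}\label{lem_spaces}
(i) If $\{\eta_n\}$ satisfies \eqref{zeta}, possibly with other constants, then
\[
\sum_ne^{n\theta}\|(\eta_nu)(e^n\cdot)\|^p_{H_p^\gamma}\le N\|u\|^p_{H^\gamma_{p,\theta}(D)}.
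\]

(ii) $C_c^\infty(D)$ is dense in $H^\gamma_{p,\theta}(D)$.

(iii) For $s\in\bR$ we have $\|\psi^su\|_{H^\gamma_{p,\theta}(D)}\asymp\|u\|_{H^\gamma_{p,\theta+sp}(D)}$, and likewise for $B^\gamma_{p,p;\theta}(D)$.
\end{lemma}

Let $\bH^\gamma_{p,\theta}(D,T):=L_p((0,T);H^\gamma_{p,\theta}(D))$ and $\bL_{p,\theta}(D,T):=\bH^0_{p,\theta}(D,T)$. We write $u\in\frH^\alpha_{p,\theta}(D,T)$ if there are $u(0)$ and $\partial_tu$ such that $u(t)=u(0)+\int_0^t\partial_tu\,ds$ as distributions in $D$ for all $t<T$, and
\begin{align*}
\|u\|_{\frH^\alpha_{p,\theta}(D,T)}:={}&\|\psi^{-\alpha/2}u\|_{\bH^\alpha_{p,\theta}(D,T)}+\|\psi^{\alpha/2}\partial_tu\|_{\bL_{p,\theta}(D,T)}\\
&+\|\psi^{-\alpha/2+\alpha/p}u(0)\|_{B^{\alpha-\alpha/p}_{p,p;\theta}(D)}<\infty.
\end{align*}

\begin{definition}
A function $u$ that vanishes outside $D$ is a \emph{weak solution} of \eqref{para} if, for all $\phi\in C_c^\infty(D)$ and $t<T$, the integrals in
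\begin{equation}\label{weak}
\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\big(\langle u(s),L_s\phi\rangle+\langle f(s),\phi\rangle\big)\,ds
\end{equation}
exist and the equality holds. It is a weak solution of \eqref{ell} if $\langle u,L\phi\rangle=\langle f,\phi\rangle$ for all $\phi\in C_c^\infty(D)$.
\end{definition}

This is the notion used in \cite{DR}. The pairing $\langle u(s),L_s\phi\rangle$ occurs only under the time integral, and its existence is understood for almost every $s$.

We call $D$ a $C^1$ open set if near each $x_0\in\partial D$ it coincides with $\{\Phi>0\}$ for some $C^1$ function $\Phi$ with $|\nabla\Phi(x_0)|=1$.

\begin{assumption}\label{ass_D}
We have $p\in(1,\infty)$, and one of the following holds:
\begin{enumerate}
\item[(A)] $D$ is a half space or a bounded convex $C^1$ domain, and $d-1<\theta<d-1+p$;
\item[(B)] $D$ is a bounded $C^1$ open set, and $d-\alpha/2<\theta<d-\alpha/2+\alpha p/2$.
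\end{enumerate}
\end{assumption}

\begin{theorem}[Parabolic case]\label{thm_para}
Let $T\in(0,\infty]$, and let Assumptions \ref{ass_t} and \ref{ass_D} hold. For every $f\in\psi^{-\alpha/2}\bL_{p,\theta}(D,T)$ and $u_0\in\psi^{\alpha/2-\alpha/p}B^{\alpha-\alpha/p}_{p,p;\theta}(D)$, problem \eqref{para} has exactly one weak solution in $\frH^\alpha_{p,\theta}(D,T)$. It satisfies
\begin{equation}\label{est_para}
\|u\|_{\frH^\alpha_{p,\theta}(D,T)}\le N\Big(\|\psi^{\alpha/2}f\|_{\bL_{p,\theta}(D,T)}+\|\psi^{-\alpha/2+\alpha/p}u_0\|_{B^{\alpha-\alpha/p}_{p,p;\theta}(D)}\Big)
\end{equation}
with $N=N(d,p,\alpha,\theta,D,\lambda,\Lambda)$.
\end{theorem}

\begin{theorem}[Elliptic case]\label{thm_ell}
Let Assumptions \ref{ass_nu} and \ref{ass_D} hold. For every $f\in\psi^{-\alpha/2}L_{p,\theta}(D)$, problem \eqref{ell} has exactly one weak solution in $\psi^{\alpha/2}H^\alpha_{p,\theta}(D)$. It satisfies
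\[
\|\psi^{-\alpha/2}u\|_{H^\alpha_{p,\theta}(D)}\le N\|\psi^{\alpha/2}f\|_{L_{p,\theta}(D)}
\]
with $N=N(d,p,\alpha,\theta,D,\lambda,\Lambda)$.
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{DR}. There the bounded sets are of class $C^{1,\tau}$, and in the parabolic case it is also assumed that $\nu_t\ge\nu^{(1)}$ for one admissible measure $\nu^{(1)}$.
\end{remark}

\section{Distance functions and barriers}

From now on $D$ is as in Assumption \ref{ass_D}, and
\[
I:=(\alpha/2-1,\alpha/2)\ \text{ in case (A)},\qquad I:=(0,\alpha/2)\ \text{ in case (B)}.
\]
An admissible operator is a superposition of one dimensional ones:
\begin{equation}\label{polar}
L=\int_{S^{d-1}}A_\omega\,\mu(d\omega),\qquad
A_\omega u(x):=\frac12\int_0^\infty\frac{u(x+r\omega)+u(x-r\omega)-2u(x)}{r^{1+\alpha}}\,dr.
\end{equation}
Convexity enters the paper only through the next lemma.

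\begin{lemma}\label{lem_ray}
Let $\kappa>0$. Suppose that $0\le\beta<\alpha$, or that $D$ is convex and $-1<\beta<0$. Then for $x\in D$ and $\omega\in S^{d-1}$,
\[
\int_{\kappa d_x}^\infty d_{x+r\omega}^\beta\,\frac{dr}{r^{1+\alpha}}\le N(\alpha,\beta,\kappa)\,d_x^{\beta-\alpha}.
\]
\end{lemma}

\begin{proof}
For $\beta\ge0$, use $d_{x+r\omega}\le(1+1/\kappa)r$. For $\beta<0$, let
\[
R:=\sup\{r:x+r\omega\in D\}\in[d_x,\infty].
\]
The integrand vanishes for $r\ge R$. For $s<R$, the set $D$ contains the convex hull of $B_{d_x}(x)$ and $x+s\omega$. Letting $s\uparrow R$ gives $d_{x+r\omega}\ge(1-r/R)d_x$ for $r<R$. Hence the integral is at most
\[
2^{-\beta}d_x^\beta\int_{\kappa d_x}^\infty\frac{dr}{r^{1+\alpha}}
+d_x^\beta R^{-\alpha}\int_{1/2}^1\frac{(1-s)^\beta}{s^{1+\alpha}}\,ds\le Nd_x^{\beta-\alpha}.\qedhere
\]
\end{proof}

In particular, for $\beta\in I$ and admissible $\nu$,
\begin{equation}\label{raytail}
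\int_{|y|\ge\kappa d_x}d_{x+y}^\beta\,\nu(dy)\le Nd_x^{\beta-\alpha},\qquad x\in D.
\end{equation}
So if $h\in C^2(D)$ and $|h|\le Nd_x^\beta$, then $Lh$ is defined in $D$ and is bounded on compact subsets, uniformly in $L$. On such subsets it is the uniform limit, as $\varepsilon\downarrow0$, of
\[
L^\varepsilon h(x):=\int_{|y|>\varepsilon}\big(h(x+y)-h(x)\big)\,\nu(dy).
\]

The following sign condition is verified in Appendix \ref{app_1d}.

\begin{lemma}\label{lem_1d}
For $\alpha/2-1<\beta<\alpha/2$,
\[
k_\beta:=\frac12\int_0^\infty\frac{(1+r)^\beta+(1-r)_+^\beta-2}{r^{1+\alpha}}\,dr<0.
\]
\end{lemma}

If $\ell(x)=(a+e\cdot x)_+$ with $|e|=1$, a change of variables gives
\begin{equation}\label{flat}
A_\omega\ell^\beta=k_\beta|e\cdot\omega|^\alpha\ell^{\beta-\alpha}\quad\text{in }\{\ell>0\}.
\end{equation}

For an open set $G$ with $|G^c|>0$, define
\begin{equation}\label{rho}
\rho_G(x):=c_d\Big(\int_{G^c}|x-z|^{-d-1}\,dz\Big)^{-1},\quad x\in G,
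\end{equation}
and $\rho_G:=0$ outside $G$. This function is smooth in $G$, and
\[
\rho_{(G-x)/r}(y)=r^{-1}\rho_G(x+ry).
\]
For a half space $G$ it is therefore a multiple of the distance to $G^c$, and we choose $c_d$ so that the multiple is $1$. If $D$ is a bounded $C^1$ open set, then $\rho:=\rho_D\asymp d_x$. Indeed, $D^c$ misses $B_{d_x}(x)$, while $|B_{2d_x}(x)\cap D^c|\ge N^{-1}d_x^d$ by the exterior cone property.

\begin{lemma}\label{lem_near}
Let $D$ be bounded and $\beta\in I$. There is $\delta>0$ such that, for every admissible $L$,
\[
L\rho^\beta(x)\le\tfrac12\lambda k_\beta\,d_x^{\beta-\alpha}\quad\text{if }0<d_x<\delta.
\]
\end{lemma}

\begin{proof}
Since $\overline D$ is compact and $k_\beta<0$, it is enough to show that
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\,\sup_L\,r_n^{\alpha-\beta}L\rho^\beta(x_n)\le\lambda k_\beta
\end{equation}
whenever $D\ni x_n\to x_0\in\partial D$ and $r_n:=d_{x_n}$. Write $D=\{\Phi>0\}$ near $x_0$, and let $e:=\nabla\Phi(x_0)$. Locally uniformly in $y$,
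\[
r_n^{-1}\Phi(x_n+r_ny)=r_n^{-1}\Phi(x_n)+e\cdot y+o(1).
\]
The minimum of the left side over $|y|\le1$ is zero, so $r_n^{-1}\Phi(x_n)\to1$. Put $D_n:=(D-x_n)/r_n$ and $H:=\{1+e\cdot y>0\}$. On each compact set disjoint from $\partial H$ we then have $1_{D_n}=1_H$ for large $n$. By dominated convergence in \eqref{rho} and in its derivatives,
\[
g_n:=\rho_{D_n}^\beta\to\rho_H^\beta=(1+e\cdot y)_+^\beta\quad\text{in }C^2_{\rm loc}(\bR^d\setminus\partial H).
\]

We claim that $A_\omega g_n(0)\to k_\beta|e\cdot\omega|^\alpha$ uniformly in $\omega$. By \eqref{flat} and the compactness of the sphere, we only have to show that $A_{\omega_n}g_n(0)\to A_\omega\rho_H^\beta(0)$ along any subsequence on which $\omega_n\to\omega$. The integrands in \eqref{polar} converge for all $r$ with at most one exception. For $r\le1/2$ they are bounded by $Nr^{1-\alpha}$. For $r>1/2$, choose $q>1$ with $-1<q\beta<\alpha$. Since $g_n(y)\le Nr_n^{-\beta}d_{x_n+r_ny}^\beta$, Lemma \ref{lem_ray} gives
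\[
\int_{1/2}^\infty g_n(\pm r\omega_n)^q\,\frac{dr}{r^{1+\alpha}}\le N.
\]
Thus the functions $r\mapsto g_n(\pm r\omega_n)$ are uniformly integrable for the finite measure $r^{-1-\alpha}dr$ on $(1/2,\infty)$, and Vitali's theorem proves the claim.

By scaling and the claim, uniformly in $L$,
\[
r_n^{\alpha-\beta}L\rho^\beta(x_n)=\int_{S^{d-1}}A_\omega g_n(0)\,\mu(d\omega)\le\lambda k_\beta+o(1).
\]
This is \eqref{limsup}.
\end{proof}

\begin{lemma}\label{lem_barrier}
For each $\beta\in I$ there is $h\in C^2(D)$ such that $h\asymp d_x^\beta$ and, for every admissible $L$,
\[
Lh\le-N^{-1}d_x^{\beta-\alpha}\quad\text{in }D.
\]
\end{lemma}

\begin{proof}
In a half space, take $h=d_x^\beta$ and use \eqref{flat}. Now let $D$ be bounded and $g:=\rho^\beta$, and take $\delta$ from Lemma \ref{lem_near}. On the compact set $\{d_x\ge\delta\}$ we have $g\ge m>0$ and $Lg\le M$, with $m$ and $M$ independent of $L$. For $K>0$, set
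\[
F(s):=s+K-K(1-s/m)_+^3,\qquad h:=F(g).
\]
The function $F$ is concave and $C^2$ on $[0,\infty)$, with $F(0)=0$ and $1\le F'\le1+3K/m$. In particular $h\asymp g$.

If $0<d_x<\delta$, then concavity and $Lg(x)<0$ give
\[
Lh(x)\le F'(g(x))\,Lg(x)\le Lg(x),
\]
and Lemma \ref{lem_near} applies. If $d_x\ge\delta$, we use that $h\le g+K1_D$ in $\bR^d$ with equality at $x$. Since $\mu(S^{d-1})\ge\lambda$,
\[
Lh(x)\le Lg(x)-K\nu(D^c-x)\le M-K\lambda\alpha^{-1}(\diam D)^{-\alpha}.
\]
For large $K$ the right side is at most $-1$, which is at most $-\delta^{\alpha-\beta}d_x^{\beta-\alpha}$.
\end{proof}

\section{A priori estimates}

Let Assumption \ref{ass_D} hold, and abbreviate
\[
X^\gamma:=\psi^{\alpha/2}H^\gamma_{p,\theta}(D),\quad
Y:=\psi^{-\alpha/2}L_{p,\theta}(D),\quad
Z:=\psi^{\alpha/2-\alpha/p}B^{\alpha-\alpha/p}_{p,p;\theta}(D).
\]
Put $a_n:=e^{n(\theta-\alpha p/2)}$. By Lemma \ref{lem_spaces} (iii), we may use the norms
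\begin{equation}\label{norms}
\begin{gathered}
\|u\|_{X^\gamma}^p=\sum_na_n\|S_nu\|^p_{H_p^\gamma},\qquad
\|f\|_Y^p=\sum_na_n\|e^{n\alpha}S_nf\|^p_{L_p},\\
\|u_0\|_Z^p=\sum_na_ne^{n\alpha}\|S_nu_0\|^p_{B^{\alpha-\alpha/p}_{p,p}}.
\end{gathered}
\end{equation}
With $\sigma:=\theta-d+\alpha-\alpha p/2$, we have
\[
X^0=L_p(D,d_x^{\sigma-\alpha}dx),\quad Y=L_p(D,d_x^{\sigma+\alpha(p-1)}dx),\quad
Z\subset W:=L_p(D,d_x^\sigma dx).
\]
If $a\in\{1,\alpha/2\}$ denotes the length of $I$, the condition on $\theta$ reads $-a<\theta-d<(p-1)a$. This says exactly that
\begin{equation}\label{betas}
\sigma=\beta_2-(p-1)\beta_1\quad\text{for some }\beta_1,\beta_2\in I,
\end{equation}
and we fix such a pair.

Define $\theta'$ by $\theta/p+\theta'/p'=d$. Then $-a<\theta'-d<(p'-1)a$, so $(p',\theta')$ also satisfies Assumption \ref{ass_D}. We mark the spaces built from $(p',\theta')$ with a tilde. Their exponent is $\tilde\sigma=-(p'-1)\sigma$, so the duality of weighted Lebesgue spaces gives
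\begin{equation}\label{dual}
(X^0)^*=\tilde Y,\qquad Y^*=\tilde X^0,\qquad W^*=\tilde W.
\end{equation}

\subsection{Zeroth order estimates}

Let $h_1,h_2$ be the barriers of Lemma \ref{lem_barrier} for $\beta_1,\beta_2$, and set
\[
w:=h_1^{1-p}h_2\asymp d_x^\sigma.
\]
This weight does not depend on $L$.

\begin{lemma}\label{lem_hardy}
For every admissible $L$ and $u\in C_c^\infty(D)$,
\begin{equation}\label{hardy}
\|u\|_{X^0}^p\le-N\int_D|u|^{p-2}u\,(Lu)\,w\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=u/h_1$ and $U:=|v|^ph_1$. For $x\in D$ and $z\in\bR^d$, Young's inequality gives
\[
p|v(x)|^{p-2}v(x)\,u(z)\le U(z)+(p-1)|v(x)|^ph_1(z),
\]
with equality at $z=x$. Therefore
\[
p|v|^{p-2}v\,L^\varepsilon u\le L^\varepsilon U+(p-1)|v|^pL^\varepsilon h_1\quad\text{in }D.
\]
Multiply by $h_2$ and integrate over $D$. By the symmetry of $\nu$ we have $\langle h_2,L^\varepsilon U\rangle=\langle U,L^\varepsilon h_2\rangle$; here Fubini's theorem applies by \eqref{raytail}, as $U$ is bounded with compact support in $D$. Letting $\varepsilon\downarrow0$ and using Lemma \ref{lem_barrier}, we get
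\[
p\int_D|u|^{p-2}u\,(Lu)\,w\,dx\le\int_D|v|^p\big(h_1Lh_2+(p-1)h_2Lh_1\big)dx
\le-N^{-1}\int_D|u|^pd_x^{\sigma-\alpha}dx.\qedhere
\]
\end{proof}

For $\kappa>0$ and $x\in D$, define the tail
\[
\cT_\kappa u(x):=\int_{|y|\ge\kappa d_x}|u(x+y)|\,\nu(dy).
\]

\begin{lemma}\label{lem_tail}
For admissible $\nu$ and $u\in X^0$, we have $\|\cT_\kappa u\|_Y\le N\|u\|_{X^0}$, where $N$ also depends on $\kappa$.
\end{lemma}

\begin{proof}
Let $V(z):=|u(z)|^pd_z^{-(p-1)\beta_1}$. H\"older's inequality and \eqref{raytail} with $\beta_1$ give
\[
(\cT_\kappa u(x))^p\le Nd_x^{(p-1)(\beta_1-\alpha)}\,\cT_\kappa V(x).
\]
If $|y|\ge\kappa d_x$ and $z=x+y$, then $|y|\ge\kappa'd_z$ with $\kappa':=\kappa/(1+\kappa)$. By \eqref{betas}, Fubini's theorem and \eqref{raytail} with $\beta_2$,
\begin{align*}
\|\cT_\kappa u\|_Y^p&\le N\int_Dd_x^{\beta_2}\,\cT_\kappa V(x)\,dx
\le N\int_DV(z)\int_{|y|\ge\kappa'd_z}d_{z-y}^{\beta_2}\,\nu(dy)\,dz\\
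&\le N\int_D|u(z)|^pd_z^{\sigma-\alpha}\,dz.\qedhere
\end{align*}
\end{proof}

Let $\phi\in C_c^\infty(D)$. The function $L\phi$ is bounded. In $D$ minus a compact neighborhood of $\supp\phi$, we have $|L\phi|\le\cT_\kappa\phi$ for some $\kappa>0$. So Lemma \ref{lem_tail} for $(p',\theta')$ shows that $L\phi\in\tilde Y=(X^0)^*$, with a bound independent of $L$. Consequently, for $u\in X^0$, the formula $\langle Lu,\phi\rangle:=\langle u,L\phi\rangle$ defines a distribution $Lu$ in $D$ that depends continuously on $u$.

\subsection{Higher order estimates}

For $u\in X^0$, consider the distributions on $\bR^d$
\begin{equation}\label{Rn}
R_nu:=LS_nu-e^{n\alpha}S_nLu.
\end{equation}

\begin{lemma}\label{lem_comm}
For admissible $L$, $\gamma\in\{0,\alpha/2\}$ and $u\in X^\gamma$,
\[
\sum_na_n\|R_nu\|^p_{H_p^{\gamma-\alpha/2}}\le N\|u\|^p_{X^\gamma}.
\]
\end{lemma}

\begin{proof}
By density we may assume that $u\in C_c^\infty(D)$. Choose $0\le\eta_n\le1$ as in Lemma \ref{lem_spaces} (i) with $\eta_n=1$ on $\{c_1e^n/2<d_x<2c_2e^n\}$. Put
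\[
\chi:=\zeta_n(e^n\cdot),\quad u':=(\eta_nu)(e^n\cdot),\quad u'':=((1-\eta_n)u)(e^n\cdot),
\]
and $Cv:=L(\chi v)-\chi Lv$. Then $R_nu=Cu'-\chi Lu''$.

The function $u''$ vanishes within distance $c_1/2$ of $\supp\chi$. By scaling,
\[
|\chi Lu''|\le e^{n\alpha}S_n\cT_\kappa u,\qquad\kappa:=c_1/(2c_2).
\]
By \eqref{norms} and Lemma \ref{lem_tail}, these terms contribute at most $N\|u\|_{X^0}^p$ to the sum.

For the terms $Cu'$ we use the identity
\[
Cv(x)=v(x)L\chi(x)+\int_{\bR^d}\big(\chi(x+y)-\chi(x)\big)\big(v(x+y)-v(x)\big)\,\nu(dy).
\]
The $C^2$ norm of $\chi$ is bounded uniformly in $n$, and interpolation between $L_p$ and $H^1_p$ gives
\[
\|v(\cdot+y)-v\|_{L_p}\le N\min\{1,|y|^{\alpha/2}\}\|v\|_{H_p^{\alpha/2}}.
\]
Since $1+\alpha/2>\alpha$, Minkowski's inequality yields $\|Cv\|_{L_p}\le N\|v\|_{H_p^{\alpha/2}}$. The same bound holds for $p'$, and $\langle Cv,\phi\rangle=-\langle v,C\phi\rangle$. Hence also $\|Cv\|_{H_p^{-\alpha/2}}\le N\|v\|_{L_p}$. For both values of $\gamma$ we thus have $\|Cu'\|_{H_p^{\gamma-\alpha/2}}\le N\|u'\|_{H_p^\gamma}$, and Lemma \ref{lem_spaces} (i) finishes the proof.
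\end{proof}

\begin{corollary}\label{cor_cont}
For admissible $L$ and $u\in X^\alpha$, we have $\|Lu\|_Y\le N\|u\|_{X^\alpha}$, and \eqref{hardy} holds.
\end{corollary}

\begin{proof}
The bound follows from \eqref{norms}, \eqref{Rn}, Lemma \ref{lem_comm} with $\gamma=\alpha/2$, and Lemma \ref{lem_bdd}. The map $u\mapsto|u|^{p-2}uw$ is continuous from $X^0$ to $Y^*$, so \eqref{hardy} extends from $C_c^\infty(D)$ to $X^\alpha$.
\end{proof}

Below we write $L_p(E)$ for $L_p((0,T);E)$. Expressions such as $L_tu(t)$ are weakly measurable in $t$ by Assumption \ref{ass_t}, and hence strongly measurable, because all our spaces are separable.

\begin{lemma}\label{lem_reg}
(i) Let Assumption \ref{ass_t} hold, and let $f\in L_p(Y)$ and $u_0\in Z$. Suppose that $u\in L_p(X^0)$ satisfies \eqref{weak} for each $\phi\in C_c^\infty(D)$ and almost every $t$. Then
\[
\|u\|_{L_p(X^\alpha)}\le N\big(\|u\|_{L_p(X^0)}+\|f\|_{L_p(Y)}+\|u_0\|_Z\big).
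\]

(ii) If $L$ is admissible, $u\in X^0$ and $Lu=f\in Y$, then $\|u\|_{X^\alpha}\le N(\|u\|_{X^0}+\|f\|_Y)$.
\end{lemma}

\begin{proof}
(i) Suppose that $u\in L_p(X^\gamma)$ with $\gamma\in\{0,\alpha/2\}$. Put
\[
g_n(t):=e^{n\alpha}S_nf(t)-R_nu(t),
\]
where $R_n$ is formed with $L_t$. By \eqref{Rn}, the function $v_n(t):=S_nu(e^{n\alpha}t)$ is a weak solution of
\[
\partial_tv_n=L_{e^{n\alpha}t}v_n+g_n(e^{n\alpha}t)\quad\text{in }(0,e^{-n\alpha}T)\times\bR^d,\qquad v_n(0)=S_nu_0.
\]
Apply Lemma \ref{lem_whole} and return to the original time variable:
\[
\|S_nu\|^p_{L_p(H_p^{\gamma+\alpha/2})}\le N\Big(\|S_nu\|^p_{L_p(L_p)}+\|g_n\|^p_{L_p(H_p^{\gamma-\alpha/2})}+e^{n\alpha}\|S_nu_0\|^p_{B_{p,p}^{\alpha-\alpha/p}}\Big).
\]
Multiply by $a_n$ and sum. By \eqref{norms} and Lemma \ref{lem_comm},
\[
\|u\|_{L_p(X^{\gamma+\alpha/2})}\le N\big(\|u\|_{L_p(X^\gamma)}+\|f\|_{L_p(Y)}+\|u_0\|_Z\big).
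\]
Use this first with $\gamma=0$ and then with $\gamma=\alpha/2$.

(ii) Here $v:=S_nu$ satisfies $Lv=g:=e^{n\alpha}S_nf+R_nu$, so $\partial_t(tv)=L(tv)+v-tg$. Lemma \ref{lem_whole} on the interval $(0,1)$ gives
\[
\|v\|_{H_p^{\gamma+\alpha/2}}\le N\big(\|v\|_{L_p}+\|g\|_{H_p^{\gamma-\alpha/2}}\big).
\]
We sum over $n$ and take the same two steps as in (i).
\end{proof}

\section{Proof of Theorems \ref{thm_para} and \ref{thm_ell}}\label{sec_proof}

One estimate will give both uniqueness and existence.

\begin{lemma}\label{lem_energy}
Let $T<\infty$, and let Assumptions \ref{ass_t} and \ref{ass_D} hold. If $u\in\frH^\alpha_{p,\theta}(D,T)$ and $u(0)=0$, then
\[
\|u\|_{L_p(X^0)}+\|u(T)\|_W\le N\|\partial_tu-L_tu\|_{L_p(Y)}.
\]
\end{lemma}

\begin{proof}
For almost every $x$ we have $u(t,x)=\int_0^t\partial_tu(s,x)\,ds$, which also defines $u(T)$. Hence
\[
|u(T,x)|^p=p\int_0^T|u|^{p-2}u\,\partial_tu\,dt.
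\]
Multiply by $w$ and integrate in $x$; the double integral converges absolutely, by H\"older's inequality. Then add \eqref{hardy} for $u(t)$ and $L_t$, which holds by Corollary \ref{cor_cont}, integrated in $t$. This gives
\begin{align*}
\|u\|^p_{L_p(X^0)}+\|u(T)\|_W^p&\le N\int_0^T\!\!\int_D|u|^{p-2}u\,(\partial_tu-L_tu)\,w\,dx\,dt\\
&\le N\|u\|^{p-1}_{L_p(X^0)}\|\partial_tu-L_tu\|_{L_p(Y)},
\end{align*}
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_para}]
The difference of two solutions vanishes by Lemma \ref{lem_energy}, applied on finite time intervals.

For existence, let $\phi\in C_c^\infty([0,T)\times D)$ and $P\phi:=-\partial_t\phi-L_t\phi$. Choose $T_0<T$ such that $\phi=0$ for $t\ge T_0$. Lemma \ref{lem_energy} for $(p',\theta')$, applied to $\phi(T_0-t)$ and $L_{T_0-t}$, gives
\[
\|\phi\|_{L_{p'}(\tilde X^0)}+\|\phi(0)\|_{\tilde W}\le N\|P\phi\|_{L_{p'}(\tilde Y)}.
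\]
By \eqref{dual}, the linear functional
\[
P\phi\mapsto\langle u_0,\phi(0)\rangle+\int_0^T\langle f,\phi\rangle\,dt
\]
is therefore well defined on a subspace of $L_{p'}(\tilde Y)$, and its norm is at most $N(\|u_0\|_Z+\|f\|_{L_p(Y)})$. By the Hahn--Banach theorem there is $u\in L_p(X^0)$, with the same bound on its norm, such that
\[
\int_0^T\langle u,P\phi\rangle\,dt=\langle u_0,\phi(0)\rangle+\int_0^T\langle f,\phi\rangle\,dt
\]
for all such $\phi$. Taking for $\phi$ a product of a function of $t$ and a function of $x$, we obtain \eqref{weak} for almost every $t$. Lemma \ref{lem_reg} (i) and Corollary \ref{cor_cont} now give
\[
\|u\|_{L_p(X^\alpha)}+\|L_tu+f\|_{L_p(Y)}\le N\big(\|u_0\|_Z+\|f\|_{L_p(Y)}\big).
\]
After a change on a null set of times, $u(t)=u_0+\int_0^t(L_su+f)\,ds$ for every $t<T$. Thus $u$ is a weak solution in $\frH^\alpha_{p,\theta}(D,T)$, and \eqref{est_para} holds.
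\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ell}]
By Corollary \ref{cor_cont} and H\"older's inequality, $\|u\|_{X^0}\le N\|Lu\|_Y$ for all $u\in X^\alpha$. This proves uniqueness. The same inequality for $(p',\theta')$ shows that $L\phi\mapsto\langle f,\phi\rangle$, $\phi\in C_c^\infty(D)$, is a functional of norm at most $N\|f\|_Y$ on a subspace of $\tilde Y$. The Hahn--Banach theorem gives a weak solution with $\|u\|_{X^0}\le N\|f\|_Y$, and Lemma \ref{lem_reg} (ii) gives $\|u\|_{X^\alpha}\le N\|f\|_Y$.
\end{proof}

\appendix

\section{The one dimensional integral}\label{app_1d}

\begin{proof}[Proof of Lemma \ref{lem_1d}]
We follow \cite[Section 5]{BBC}. For $-1<\beta<\alpha$,
\[
2k_\beta=\lim_{\varepsilon\downarrow0}\int_{|s-1|>\varepsilon}\frac{s_+^\beta-1}{|s-1|^{1+\alpha}}\,ds.
\]
The half line $s<0$ contributes $-1/\alpha$. On $s>1+\varepsilon$, substitute $s\mapsto1/s$. Replacing the new endpoint $1/(1+\varepsilon)$ by $1-\varepsilon$ costs $O(\varepsilon^{2-\alpha})$, so
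\[
2k_\beta=-\frac1\alpha+\int_0^1\frac{s^\beta+s^{\alpha-1-\beta}-1-s^{\alpha-1}}{(1-s)^{1+\alpha}}\,ds.
\]
Hence $k_\beta$ is strictly convex in $\beta$ and invariant under $\beta\mapsto\alpha-1-\beta$. For $\beta=\alpha/2$ the integrand is the derivative of $-\alpha^{-1}(1-s^{\alpha/2})^2(1-s)^{-\alpha}$, so the integral equals $1/\alpha$. Thus $k_{\alpha/2}=k_{\alpha/2-1}=0$, and $k_\beta<0$ in between.
\end{proof}

\section{Equations in the whole space}\label{app_whole}

Results of the following type are known; see \cite{Zh,MP}, and \cite{DR2} for much more general time-dependent measures. We include proofs so that the argument is complete and the dependence of the constants is clear. The symbol of $-A_\omega$ is $c_\alpha|\xi\cdot\omega|^\alpha$ with $c_\alpha>0$. For admissible $L$, the symbol of $-L$ therefore satisfies
\begin{equation}\label{symbol}
m(\xi):=\int_{\bR^d}(1-\cos\xi\cdot y)\,\nu(dy)\ge c_\alpha\lambda|\xi|^\alpha.
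\end{equation}

\begin{lemma}\label{lem_bdd}
For admissible $L$ and $1<p<\infty$, we have $\|Lv\|_{L_p}\le N\|v\|_{H_p^\alpha}$.
\end{lemma}

\begin{proof}
The function $b(\xi):=|\xi_1|^\alpha/|\xi|^\alpha$ satisfies $|\xi^j\partial^jb|\le N$ for $j\in\{0,1\}^d$ off the coordinate hyperplanes. By the Marcinkiewicz theorem \cite[Chapter IV, \S6]{St1}, it is an $L_p$ multiplier. After a rotation, this gives $\|A_\omega v\|_{L_p}\le N\|(-\Delta)^{\alpha/2}v\|_{L_p}$ for every $\omega$. Now integrate with respect to $\mu$.
\end{proof}

\begin{lemma}\label{lem_whole}
Let $1<p<\infty$, $0<T\le\infty$ and $\gamma\in\{-\alpha/2,0\}$, and let Assumption \ref{ass_t} hold. Suppose that $v\in L_p(L_p)$, $g\in L_p(H_p^\gamma)$ and $v_0\in B_{p,p}^{\alpha-\alpha/p}$ satisfy
\[
v(t)=v_0+\int_0^t(L_sv+g)\,ds
\]
as distributions on $\bR^d$, for almost every $t<T$. Then
\[
\|v\|_{L_p(H_p^{\gamma+\alpha})}\le N\big(\|v\|_{L_p(L_p)}+\|g\|_{L_p(H_p^\gamma)}+\|v_0\|_{B_{p,p}^{\alpha-\alpha/p}}\big),
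\]
where $N=N(d,p,\alpha,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
\textbf{1.} \emph{Reduction to a singular integral.} We may assume that $T<\infty$. By the trace theorem \cite[Sections 1.8.2 and 2.4.2]{Tr}, $v_0$ is the initial value of a function in $L_p((0,\infty);H_p^\alpha)\cap W_p^1((0,\infty);L_p)$ of norm at most $N\|v_0\|_{B_{p,p}^{\alpha-\alpha/p}}$. Subtracting it and using Lemma \ref{lem_bdd}, we may assume that $v_0=0$. Both $(1-\Delta)^{\gamma/2}$ and mollification in $x$ commute with $L_t$. So it suffices to prove
\begin{equation}\label{mr}
\|(-\Delta)^{\alpha/2}v\|_{L_p(L_p)}\le N\|g\|_{L_p(L_p)}
\end{equation}
when $v,g\in L_p(H_p^k)$ for all $k$.

Extend $\nu_t$ to all $t\in\bR$ by a fixed admissible measure, and let $m_t$ be its symbol. For $s<t$, let $q_{s,t}$ be the probability density with Fourier transform $\exp(-\int_s^tm_r\,dr)$. Then $\partial_sq_{s,t}=-L_sq_{s,t}$, and differentiating $q_{s,t}*v(s)$ in $s$ gives $v(t)=\int_0^tq_{s,t}*g(s)\,ds$. Thus \eqref{mr} follows if the operator
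\[
\cG g(t):=\int_{-\infty}^tK(t,s,\cdot)*g(s)\,ds,\qquad K(t,s,\cdot):=1_{s<t}(-\Delta)^{\alpha/2}q_{s,t},
\]
defined for $g\in C_c^\infty(\bR^{1+d})$, is bounded in $L_p(\bR^{1+d})$. For $p=2$ this follows from Plancherel's theorem in $x$ and Young's inequality in $t$, because \eqref{symbol} gives
\[
|\widehat K(t,s,\xi)|\le|\xi|^\alpha e^{-c_\alpha\lambda(t-s)|\xi|^\alpha}.
\]

\textbf{2.} \emph{Kernel bounds.} We claim that for $\tau:=t-s>0$ and $r>0$,
\begin{equation}\label{kernel}
\begin{gathered}
\|K\|_{L_1}+\tau^{1/\alpha}\|\nabla_xK\|_{L_1}+\tau\|\partial_sK\|_{L_1}\le N\tau^{-1},\\
\int_{|x|>r}|K|\,dx\le N\tau^{-1/2}r^{-\alpha/2},
\end{gathered}
\end{equation}
where the norms are taken in $x$. We have $q_{s,t}(x)=\tau^{-d/\alpha}q(\tau^{-1/\alpha}x)$, where $\widehat q=e^{-m}$ and $m$ is the symbol of the admissible measure $\nu:=\tau^{-1}\int_s^t\nu_{t'}\,dt'$. Let $\|f\|_*:=\int(1+|x|)^{\alpha/2}|f|\,dx$. Then $\|f(\cdot+y)\|_*\le(1+|y|)^{\alpha/2}\|f\|_*$, and Taylor's formula gives
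\[
\|L_sf\|_*+\|(-\Delta)^{\alpha/2}f\|_*\le N\sum_{k\le2}\|D^kf\|_*.
\]
By scaling, \eqref{kernel} therefore follows from the bounds $\|D^kq\|_*\le N$ for $k\le4$.

To prove these, we separate small and large jumps, as in \cite{SSW}. Write $q=q_0*\pi$, where
\[
\widehat{q_0}=e^{-m_0},\quad m_0(\xi):=\int_{|y|\le1}(1-\cos\xi\cdot y)\,\nu(dy),\quad
\pi:=e^{-\nu'(\bR^d)}\sum_{j\ge0}\frac{(\nu')^{*j}}{j!},
\]
and $\nu':=1_{|y|>1}\nu$. We have $m_0\ge c_\alpha\lambda|\xi|^\alpha-2\Lambda/\alpha$ and $|D^jm_0|\le N_j(1+|\xi|)$ for $j\ge1$. So every Schwartz seminorm of $q_0$ is bounded in terms of $d,\alpha,\lambda,\Lambda$. Moreover,
\[
\int(1+|y|)^{\alpha/2}\,\pi(dy)\le\exp\int(1+|y|)^{\alpha/2}\,\nu'(dy)\le N.
\]
Hence $\|D^kq\|_*\le N\|D^kq_0\|_*\le N$, and \eqref{kernel} follows.

\textbf{3.} \emph{H\"ormander's condition.} Let $|s-s_0|\le r^\alpha$ and $|y-y_0|\le r$, and put $Q:=\{|t-s_0|\le2r^\alpha,\ |x-y_0|\le2r\}$. For $t>s_0+2r^\alpha$ we use the derivative bounds in \eqref{kernel}. On the rest of $Q^c$ we apply the tail bound to the two kernels separately. This gives
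\begin{align*}
&\int_{Q^c}|K(t,s,x-y)-K(t,s_0,x-y_0)|\,dx\,dt\\
&\qquad\le N\int_{2r^\alpha}^\infty\big(r\tau^{-1-1/\alpha}+r^\alpha\tau^{-2}\big)\,d\tau
+N\int_0^{3r^\alpha}\tau^{-1/2}r^{-\alpha/2}\,d\tau\le N.
\end{align*}
By \eqref{kernel}, the kernel is also locally integrable away from the diagonal, uniformly in each pair of variables. So it represents the $L_2$ extension of $\cG$ off the support of any compactly supported $g$.

The Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{St2}, for the balls $(t-r^\alpha,t+r^\alpha)\times B_r(x)$, states that an $L_2$-bounded operator with such a kernel is bounded in $L_p$ for $1<p\le2$. The bound depends only on $d,\alpha,p$, the $L_2$ norm and the constant in the last display. Since $q_{s,t}$ is even, the adjoint of $\cG$ has the same form after time reversal. This covers $p>2$.
\end{proof}

\end{document}
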